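# Critical Width and Character of the Effective Dimension Transition of Nearly Elastic Granular Materials in a Pipe

Claude

*Autonomous unpublished manuscript*

**Abstract.** The onset of convection of a granular bed excited from below in a two-dimensional pipe is studied analytically, using granular hydrodynamics at arbitrary density. We prove a two-term formula for the critical width in the nearly elastic limit, with oscillatory modes taken into account. The width scales as the geometric mean of the cluster length and the particle diameter. Convection of finite amplitude is described by an asymptotic reduction, for which we prove uniqueness and the absence of hysteresis. For a dilute bed the critical width is $1.76(1-e^2)^{1/4}$ times the cluster length at leading order, where $e$ is the coefficient of restitution. The exponent of the order parameter changes from $3/2$ to $1$ at an explicit critical dissipation.

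---

A strongly excited granular bed behaves differently in slim and in wide vessels. In a slim vessel it stays horizontally uniform, often with a dense cluster floating on a hot gas (the 1D state). In a wide vessel it convects (the 2D state). Awazu [1] simulated this transition and reported two laws. First, the transition width $a^*$ is about equal to the vertical length $\sigma$ of the cluster. Second, the transition is continuous at weak dissipation, whereas the two states coexist once the cluster contains a solid region.

Such convection has also been observed in Refs. [2,3]. Its threshold has been computed from hydrodynamics for dilute [4,5] and dense [6] beds, and its onset has been described by amplitude equations [7,8]. In these works the thresholds and nonlinear coefficients are obtained numerically for chosen parameters. The analytical criterion of Schwarzschild, applied in Ref. [5], does not contain the width. What, then, is the law for $a^*$, and can high density alone make the transition discontinuous? We answer these questions in the nearly elastic limit.

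We use several ideas from ordinary fluids. Linear compressible convection, including short localized waves, was analyzed in Refs. [9,10]. Short rolls that hold the mean gradient at its marginal value were found by Hall and Lakin [11] and by Blennerhassett and Bassom [12]. Our energy estimate uses a height-dependent version of the coupling parameter of the energy method [13].

We consider $N$ disks of mass 1 and diameter $d$, under gravity $g$, in a pipe of infinite height. All walls are impermeable and stress free. The side walls are insulating, and the bottom is held at the granular temperature $T_0$. We measure lengths in units of $H=T_0/g$, temperature in $T_0$, velocity in $\sqrt{T_0}$, and the number density $\rho$ in $d^{-2}$. The pipe is $0<x<a$, $y>0$. The standard equations for nearly elastic disks [14] are

$$
\begin{gathered}
\rho_t+\nabla\!\cdot(\rho\mathbf v)=0,\qquad
\rho\frac{d\mathbf v}{dt}=-\nabla p-\rho\hat{\mathbf y}+\varepsilon\nabla\!\cdot S,\\
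\rho\frac{dT}{dt}+p\nabla\!\cdot\mathbf v=\varepsilon\left[\nabla\!\cdot(\kappa\nabla T)+S:\nabla\mathbf v-q\Gamma\right].
\end{gathered}\tag{1}
$$

Here $S$ is the Newtonian stress with shear viscosity $\mu$ and bulk viscosity $\zeta$. The parameters are

$$\varepsilon=d/H,\qquad q=(1-e^2)/\varepsilon^2,\qquad M=N\varepsilon^2/a .$$

The nearly elastic limit is $\varepsilon\to0$ at fixed dissipation $q$ and fixed mass per unit width $M$.

The constitutive laws have the hard-disk form

$$p=\rho TZ(\rho),\qquad (\mu,\zeta,\kappa)=\sqrt T\,(\hat\mu,\hat\zeta,\hat\kappa)(\rho),\qquad \Gamma=\rho^2T^{3/2}\hat\Gamma(\rho).$$

We assume the following.

- The functions of $\rho$ are smooth below the maximal density, at which $\rho Z\to\infty$.
- $Z(0)=1$, $Z'\ge0$, $\hat\mu>0$ and $\hat\zeta\ge0$.
- $\hat\kappa/Z$ and $\hat\Gamma/Z$ lie between positive constants.
- The cooling rate per particle, $\Gamma/\rho$, is nondecreasing in $T$ at fixed $p$.

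These conditions hold for the dilute gas. They also hold for the Enskog laws, where $Z=1+2\phi\chi$, $\hat\Gamma=\sqrt\pi\chi$, $\phi=\pi\rho/4$ and $\chi=(1-7\phi/16)/(1-\phi)^2$. Indeed, the last condition then reads $(1+\phi\chi'/\chi)(3-Z)\le3Z$. This is automatic for $Z\ge3$, and otherwise its left side is at most $2(1+\phi)$. In particular, $\chi$ may be modified where $Z\ge3$ so that it diverges at close packing.

We regard all material properties as functions of $(p,T)$ and write

$$\alpha=-\partial_T\ln\rho>0,\qquad c^{-2}=\partial_p\rho,\qquad c_p=1+\alpha^2c^2T .$$

As the order parameter we use a hydrodynamic version of the one in Ref. [1],

$$L=\Big|\iint\rho\,(x-a/2)\,v_y\,dx\,dy\Big|\Big/\iint\rho\,dx\,dy .$$

Before treating the transition, we construct the 1D state. Since $p_y=-\rho$, the pressure $p\in(0,M]$ can serve as the vertical coordinate. Let $\varepsilon Q$ be the upward energy flux. The 1D state solves

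$$
T_p=\Phi:=\min\Big\{\frac{Q}{\kappa\rho},\,h(p,T)\Big\},\qquad Q_p=\frac{q\Gamma}{\rho},\qquad Q(0)=0,\quad T(M)=1,\tag{2}
$$

with $h=\infty$. For later use we also allow a smooth $h>0$ that tends to infinity as $p\to0$, locally uniformly in $T$. The following comparison argument is of the type due to Kamke [15].

**Lemma.** *Let two positive Lipschitz profiles $T_1,T_2$ have fluxes given by the equation and initial condition for $Q$ in (2). Suppose that $T_{1,p}\le\Phi(p,T_1,Q_1)$, $T_{2,p}\ge\Phi(p,T_2,Q_2)$ and $T_2(0)\ge T_1(0)$. Then $T_2-T_1\ge C^{-1}[T_2(0)-T_1(0)]$ on $[0,M]$ for some $C>0$. Moreover, (2) has exactly one solution.*

*Proof.* The functions $\kappa\rho/p$ and $\Gamma/(\rho p)$ are smooth and positive down to $p=0$. Hence $Q_i=O(p^2)$, and $t=T_2-T_1$ satisfies

$$
t_p\ge c_1t+c_2(Q_2-Q_1)/p,\qquad (Q_2-Q_1)_p=c_3\,p\,t,\tag{3}
$$

with bounded coefficients and $c_2,c_3\ge0$. Thus $\hat t=t\exp(-\int_0^p c_1)$ obeys $\hat t\ge t(0)+\mathcal V\hat t$, where $\mathcal V$ is a Volterra operator with a bounded nonnegative kernel. Iteration gives $\hat t\ge t(0)$.

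For each top temperature $T_\infty=T(0)>0$, Picard iteration solves the initial value problem, continuously in $T_\infty$. The assumptions give $0\le(\sqrt T)_p\le CQ/p$ and $0\le Q_p\le Cp\sqrt T$. So the solution exists on $[0,M]$, with $T_\infty\le T\le CT_\infty$. Therefore $T(M)$ is a continuous, strictly increasing function of $T_\infty$ with range $(0,\infty)$. ∎

The 1D state does not depend on $\varepsilon$. Its coefficients are bounded together with their $y$ derivatives, and $T,\mu,\kappa,\alpha,c$ are bounded away from zero. We define the superadiabatic gradient and the local Rayleigh number by

$$
G=-c_pT_y-\alpha T,\qquad R(y)=\frac{\rho^2\alpha G}{\mu\kappa}.\tag{4}
$$

As $y\to\infty$, $G\to-1$ and $R\to0$. We suppose that $R_0=\max R$ is positive and is attained at a single height $y_0$, in one of two ways:

- *bottom case:* $y_0=0$ and $R'(0)<0$;
- *interior case:* $y_0>0$ and $R''(y_0)<0$.

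This nondegeneracy is verified below for the dilute bed.

We now determine the transition width. The horizontally nonuniform normal modes of (1) are

$$(v_x,v_y,T',p')=e^{\lambda t}(U\sin kx,\ W\cos kx,\ \Theta\cos kx,\ P\cos kx),\qquad k=j\pi/a,\quad j\ge1,$$

with $U\in H^1$, $W,\Theta\in H^1_0$ and $P\in L^2$ on the half line. We define $a^*$ as the infimum of the widths for which a nonzero mode has $\operatorname{Re}\lambda\ge0$.

**Theorem 1.** *As $\varepsilon\to0$,*

$$
a^*=a_0\Big[1+\frac E4+o(E)\Big],\qquad a_0=\pi\varepsilon^{1/2}R_0^{-1/4},\tag{5}
$$

*where*

$$
E=\frac{a_0}{\pi}\Big(\frac{3|R''(y_0)|}{2R_0}\Big)^{1/2}\ \ \text{(interior)},\qquad
E=z_1\Big(\frac{\sqrt3\,a_0|R'(0)|}{\pi R_0}\Big)^{2/3}\ \ \text{(bottom)}.
$$

*Here $-z_1=-2.338\ldots$ is the first zero of the Airy function. A stationary mode, $\lambda=0$, exists at a width with the same expansion.*

*Proof.* Put $\delta=1/k$, $D=\delta\,d/dy$, $K=\varepsilon k^2$ and $\beta=-\rho_y/\rho=c^{-2}+\alpha T_y$. Define $\tau$ by

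$$1+\tau/2=\sqrt{R_0}/K=(a/ja_0)^2 .$$

Fix $0<\eta<1/2$. It suffices to show that, for small $\varepsilon$, no mode has $\operatorname{Re}\lambda\ge0$ when $\tau\le(1-\eta)E$, and that $\lambda=0$ occurs for some $\tau$ with $|\tau-E|\le\eta E$. In these ranges $K\ge1/C$ and $\delta\le C\sqrt\varepsilon$. All constants are independent of $\varepsilon$, $k$ and $\lambda$.

The linearized equations, in weak form, are

$$U+DW=\delta\left[\beta W+\lambda\alpha\Theta-\lambda P/(\rho c^2)\right],\tag{6}$$

$$\int\!\Big[\lambda\rho(U\tilde U+W\tilde W)-\frac P\delta(\tilde U+D\tilde W)+\Big(\frac P{c^2}-\rho\alpha\Theta\Big)\tilde W\Big]+K\mathcal A(u,\tilde u)=0,\tag{7}$$

$$\int\!\Big[(\lambda\Sigma-\rho GW)\varphi+K\kappa(\Theta\varphi+D\Theta\,D\varphi)+K\delta\,\kappa_1T_yD\varphi+K\delta^2q\,\Gamma_1\varphi\Big]=0,\tag{8}$$

for all $\tilde u=(\tilde U,\tilde W)\in H^1\times H^1_0$ and $\varphi\in H^1_0$. Here $u=(U,W)$, $\Sigma=\rho c_p\Theta-\alpha TP$, $\kappa_1=\kappa_T\Theta+\kappa_pP$, $\Gamma_1=\Gamma_T\Theta+\Gamma_pP$, and

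$$\mathcal A=\int\mu\left[(U-DW)(\tilde U-D\tilde W)+(DU-W)(D\tilde U-\tilde W)\right]+\zeta(U+DW)(\tilde U+D\tilde W).$$

With $\|\cdot\|$ the $L^2$ norm, set

$$
\begin{aligned}
\mathcal N^2&=\|U\|^2+\|DU\|^2+\|DW\|^2+\|D\Theta\|^2+\delta^2(\|W\|^2+\|\Theta\|^2),\\
\mathcal D^2&=\mathcal N^2+\|W\|^2+\|\Theta\|^2 .
\end{aligned}
$$

The shear cross terms in $\mathcal A(u,\bar u)$ add up to $-2\mu\operatorname{Re}D(U\bar W)$. Integration by parts gives

$$\mathcal A(u,\bar u)=\int\Big[\mu(|U|^2+|DU|^2+|W|^2+|DW|^2)+\zeta|U+DW|^2\Big]+O(\delta\mathcal N\mathcal D).\tag{9}$$

*First we bound the pressure.* Solve $f-D^2f=P$ with $Df(0)=0$, so that $\|f\|^2+2\|Df\|^2+\|D^2f\|^2=\|P\|^2$. Take $\tilde u=(-\bar f,D\bar f)$ in (7). The second term becomes $\|P\|^2/\delta$. Every undifferentiated $W$ or $\Theta$ multiplies $D\bar f$, and we integrate those terms by parts. The result is

$$\|P\|\le C\delta(|\lambda|+K)\,\mathcal N.\tag{10}$$

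For $|\lambda|\ge1/\delta$, Eq. (6) gives $\|P\|\le C\mathcal D$. Hence $\|P\|\le C(1+\delta K)\mathcal D$ for every $\lambda$. Since $\delta^2K=\varepsilon$, we have $\delta\|P\|\le C\sqrt\varepsilon\,\mathcal D$.

*Next we exclude large $|\lambda|$, which includes the sound waves.* Let $\operatorname{Re}\lambda\ge0$. Add (7) with $\tilde u=\bar u$ to (8) with $\varphi=\bar\Theta/T$, use (6), and take the real part. The coefficient of $\operatorname{Re}\lambda$ is

$$\int\left[\rho|u|^2+|P|^2/(\rho c^2)-2\alpha\operatorname{Re}P\bar\Theta+\rho c_p|\Theta|^2/T\right].$$

It is nonnegative because $c_p-\alpha^2c^2T=1$. The terms due to gravity and stratification combine into $\operatorname{Re}\int(T_y/T)\bar W\Sigma$. Therefore

$$K\mathcal D^2\le C\Big|\int(T_y/T)\bar W\Sigma\Big|+CK\sqrt\varepsilon\,\mathcal D^2 .$$

Equation (8) with $\varphi=(T_y/T)\bar W$ bounds the integral by $CK\mathcal D^2/|\lambda|$. So the mode vanishes unless $|\lambda|\le C$, which we assume from now on.

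*For bounded $\lambda$ we use a weight.* Let $\gamma=\alpha/\max(|G|,G_0)$ with a small constant $G_0>0$, and put

$$X=\sqrt\mu\,W,\qquad Y=\sqrt{\gamma\kappa}\,\Theta,\qquad \omega=\frac{\rho(\alpha+\gamma G)}{2\sqrt{\gamma\mu\kappa R_0}} .$$

The weight is Lipschitz and lies between positive constants. Where $G\ge G_0$ we have $\omega=\sqrt{R/R_0}$, and elsewhere $0\le\omega\le1/2$ if $G_0$ is small. So $0\le\omega\le1$, and $\omega$ is close to 1 only near $y_0$.

Repeat the last computation with $\varphi=\gamma\bar\Theta$. Discard the nonnegative term $\operatorname{Re}\lambda\int[\rho|u|^2+|P|^2/(\rho c^2)+\rho c_p\gamma|\Theta|^2]$, and estimate all other terms containing $P$ by (10). With (9) we obtain

$$
\mathcal B:=\int\Big[\mu(|U|^2+|DU|^2)+|X|^2+|Y|^2+|DX|^2+|DY|^2-(2+\tau)\,\omega\operatorname{Re}X\bar Y\Big]\le C\sqrt\varepsilon\,\mathcal N\mathcal D.\tag{11}
$$

For $-2<\tau\le-1$ we have $\mathcal B\ge\mathcal D^2/C$, so the mode vanishes. We may therefore take $\tau\ge-1$, where $\delta$ is comparable to $\sqrt\varepsilon$.

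*We now compare $\mathcal B$ with a Schrödinger form.* Fix $y_1>y_0$. On $[0,y_1]$ the density is bounded below, so (6) gives $U=-DW+O(\delta\mathcal D)$ in $L^2$. There we may replace $\mu|U|^2$ by $|DX|^2$, with an integrated error $O(\delta\mathcal N\mathcal D)$.

Put $A=(2X+Y)/3$ and $B=X-Y$. Elementary algebra gives

$$
\begin{gathered}
2|DX|^2+|DY|^2=3|DA|^2+\tfrac23|DB|^2,\qquad |DX|^2+|DY|^2\ge|DA|^2+\tfrac49|DB|^2,\\
|X|^2+|Y|^2-2\omega\operatorname{Re}X\bar Y\ge V|A|^2+\tfrac29|B|^2,\qquad \operatorname{Re}X\bar Y\le|A|^2+\tfrac13|A||B|,
\end{gathered}
$$

where $V=2(1-\omega)-(1-\omega)^2/3$. Let $\nu=3$ on $[0,y_1]$ and $\nu=1$ beyond, and define

$$\mathcal H=\int(\nu|DA|^2+V|A|^2),\qquad \mathcal R=\|B\|^2+\|DB\|^2+\|DU\|^2+\int_{y_1}^\infty|U|^2,\qquad \mathcal E=\mathcal H+\mathcal R .$$

Near $y_0$ we have $V=(1+o(1))(1-R/R_0)$. We apply the usual semiclassical localization [16], cutting off at distance $\delta^{1/3}$ from $y_0$. The cutoff costs $O(\delta^{4/3})=o(E)$, and outside it $V\gg E$. So the two lowest eigenvalues $E_1,E_2$ of $\mathcal H$ are asymptotic to those of $-3D^2$ plus the leading Taylor term of $V$.

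This operator is a harmonic oscillator in the interior case and a Dirichlet Airy operator in the bottom case. Thus $E_1$ is comparable to $E$, and $E_1/E\to1$ when $\tau=O(E)$. The ratio $E_2/E_1$ tends to $3$ or to $1.748\ldots$, respectively.

It follows that $\mathcal N^2\le C\mathcal E$ and $\mathcal D^2\le C\mathcal E/E$. Since $E\ge\sqrt\varepsilon/C$, we have $\sqrt\varepsilon\,\mathcal N\mathcal D=O(\varepsilon^{1/4})\mathcal E$. For $0\le\tau\le2E$ also $\tau\|A\|\|B\|=O(\sqrt E)\mathcal E$, and hence

$$\mathcal B\ge\mathcal H-\tau\|A\|^2+\mathcal R/C-o(1)\mathcal E.\tag{12}$$

For $0\le\tau\le(1-\eta)E$ this gives $\mathcal B\ge\mathcal E/C$. The same bound holds for $-1\le\tau\le0$, because the expression $\mathcal B$ is affine in $\tau$ and nonnegative at $\tau=-2$. Now (11) forces $\mathcal E=0$. This proves the lower bound in (5).

*Finally we construct the stationary mode.* Set $\lambda=0$, $j=1$, and let $\mathcal X$ be the real space of $v=(W,\Theta)\in(H^2\cap H^1_0)\times H^1_0$. Equation (6) defines $U=-DW+\delta\beta W$.

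For small $\delta$, the map $f\mapsto f-D^2f+\delta Df/c^2$ is an isomorphism from the Neumann $H^2$ functions onto $L^2$. Consequently, Eq. (7) for the test fields $(-f,Df)$ determines $P$ as a linear function of $v$, and this $P$ obeys (10). Also, every test field is the sum of such a field and one with $\tilde U=-D\tilde W+\delta\tilde W/c^2$, for which $P$ drops out of (7).

For $\tilde v=(\tilde W,\tilde\Theta)\in\mathcal X$, let $K\mathcal F(v,\tilde v)$ be the sum of the left sides of (7) and (8), with this $\tilde U$ and with $\varphi=\gamma\tilde\Theta$. A stationary mode is then a nonzero $v$ with $\mathcal F(v,\cdot)=0$.

As in (11), $\mathcal F(v,v)=\mathcal B+o(1)\mathcal E$. The form is symmetric apart from two contributions:

- the term $K^{-1}\int\rho(\gamma G-\alpha)\Theta\tilde W$, whose coefficient vanishes near $y_0$;
- terms bounded by $C\delta[\mathcal N(v)\mathcal D(\tilde v)+\mathcal D(v)\mathcal N(\tilde v)]=o(1)\sqrt{\mathcal E(v)\mathcal E(\tilde v)}$.

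Let $\mathcal X_0\subset\mathcal X$ be the hyperplane on which $A$ is orthogonal to the ground state of $\mathcal H$ for $\delta=a_0/\pi$. The form $\mathcal H$ increases with $\delta$, and $E_2>1.7E$. By (12), $\mathcal F(v,v)\ge\mathcal E/C$ on $\mathcal X_0$ throughout $|\tau-E|\le\eta E$. At fixed $\varepsilon$, $\sqrt{\mathcal E}$ is equivalent to the norm of $\mathcal X$.

Choose $v_0$ with $X=Y$ equal to the normalized Gaussian or Airy ground state, cut off in a small fixed neighborhood of $y_0$. Then $\mathcal E(v_0)=O(E)$ and $\mathcal F(v_0,v_0)=E-\tau+o(E)$. This is negative at $\tau=(1+\eta)E$, so $v_0\notin\mathcal X_0$.

The Lax–Milgram theorem gives $v_1(\tau)\in\mathcal X_0$, continuous in $\tau$, such that $\mathcal F(v_0+v_1,\cdot)$ vanishes on $\mathcal X_0$. Put $s(\tau)=\mathcal F(v_0+v_1,v_0)$. At $\tau=(1-\eta)E$, Eq. (12) gives $s=\mathcal F(v_0+v_1,v_0+v_1)>0$. At $\tau=(1+\eta)E$,

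$$s=\mathcal F(v_0+v_1,v_0-v_1)\le-\eta E+o(E)-\mathcal E(v_1)/C+o(1)\sqrt{E\,\mathcal E(v_1)}<0 .$$

So $s$ has a zero in between, and there $v_0+v_1$ is a stationary mode. ∎

We turn to the character of the transition. By Theorem 1 the critical pipe is slender, so we put $a=\sqrt\varepsilon\,\ell$, $x=\sqrt\varepsilon\,\hat x$ and $\ell_0=\pi R_0^{-1/4}$. The reduction that follows is a formal asymptotic expansion of the kind used in Refs. [11,12], and we do not prove its convergence. It does not resolve the thin layers at the ends of a convecting zone.

We look for steady states with

$$T=T(y)+\sqrt\varepsilon\,\theta(\hat x,y)+\cdots,\qquad v_y=\sqrt\varepsilon\,w(\hat x,y)+\cdots,\qquad v_x=O(\varepsilon),$$

where $\theta$ has zero mean across the pipe. At this amplitude convection carries a finite fraction of the heat. The mean profile is therefore unknown, and $G$ and $R$ now refer to it.

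The horizontal momentum equation makes $p$ uniform across the pipe up to $O(\varepsilon^{3/2})$. Mass conservation makes the mean of $w$ vanish. At order $\sqrt\varepsilon$, the fluctuating parts of (1) are

$$\mu w_{\hat x\hat x}+\rho\alpha\theta=0,\qquad \kappa\theta_{\hat x\hat x}+\rho Gw=0,$$

with Neumann conditions at $\hat x=0,\ell$. At each height, either $w=\theta=0$, or

$$w=W\cos\hat k\hat x,\qquad \theta=\frac{\mu\hat k^2}{\rho\alpha}w,\qquad R=\hat k^4,\qquad \hat k=j\pi/\ell.\tag{13}$$

The mean mass flux vanishes, and the kinetic and viscous energy fluxes are $o(\varepsilon)$. So the mean energy balance at order $\varepsilon$ contains only conduction and the enthalpy flux $F=\rho c_p\langle w\theta\rangle$:

$$
Q=\kappa\rho T_p+F,\qquad F=\frac{c_p\mu\hat k^2W^2}{2\alpha}\ge0,\qquad Q_p=\frac{q\Gamma}\rho,\qquad Q(0)=0,\quad T(M)=1.\tag{14}
$$

Restoring the time derivatives in the fluctuation equations gives $(\rho\lambda+\mu\hat k^2)(\rho c_p\lambda+\kappa\hat k^2)=\rho^2\alpha G$. There is a growing root exactly when $R>\hat k^4$. We therefore call a solution of (13) and (14) *locally stable* if $R\le(\pi/\ell)^4$ at every height.

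**Theorem 2.** *For $\ell\le\ell_0$, the 1D state is the only solution of (13) and (14), whether locally stable or not. For every $\ell>\ell_0$ there is exactly one locally stable solution $(T,Q,F)$. It has $F\not\equiv0$, depends continuously on $\ell$, and tends to the 1D state as $\Delta=\ell/\ell_0-1\to0$. In this limit*

$$
L\simeq\frac{\varepsilon\kappa}{Mc_p}\times
\begin{cases}
8\,(R_0/|R''|)^{1/2}\,\Delta&\text{(interior)},\\[3pt]
\dfrac{32\sqrt2}{3\pi}\,\dfrac{R_0}{|R'|}\,\Delta^{3/2}&\text{(bottom)},
\end{cases}\tag{15}
$$

*with the coefficients evaluated at $y_0$ in the 1D state.*

*Proof.* The condition $R\le(\pi/\ell)^4$ is equivalent to $T_p\le h$, where

$$h(p,T)=\frac1{\rho c_p}\Big[\alpha T+\Big(\frac\pi\ell\Big)^4\frac{\mu\kappa}{\rho^2\alpha}\Big].$$

Every solution has $T_p\le Q/(\kappa\rho)$, with equality where $F=0$. Where $F>0$, Eq. (13) gives $T_p\ge h$. Hence

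$$\Phi\le T_p\le Q/(\kappa\rho).$$

For $\ell\le\ell_0$, the 1D profile $T_s$ satisfies both relations with equality. If $T(0)>T_s(0)$, the Lemma gives $T(M)>1$. If $T(0)<T_s(0)$, the Lemma with $h=\infty$ gives $T(M)<1$. Both are impossible, so $T(0)=T_s(0)$. The two comparisons then give $T=T_s$, and therefore $F=0$.

The locally stable solutions are exactly the solutions of (2) with this $h$, so the Lemma gives existence and uniqueness. Continuity in $\ell$ follows because $T(M)$ is continuous in $(T_\infty,\ell)$ and strictly increasing in $T_\infty$. For $\ell>\ell_0$ the 1D state is not locally stable, so $F\not\equiv0$.

To obtain (15), let $R_Q$ be the value of (4) with $-T_y$ replaced by $Q/\kappa$. Equation (14) gives

$$R=R_Q-\frac{(\rho c_p\hat kW)^2}{2\kappa^2},\qquad\text{so that}\qquad \rho|W|=\frac{\sqrt2\,\kappa}{c_p\hat k}\,(R_Q-\hat k^4)_+^{1/2},\tag{16}$$

with $\hat k=\pi/\ell$. As $\Delta\to0$, the support of $F$ shrinks to $y_0$.

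The difference $t=T-T_s$ solves (3) with equality and with the additional term $-F/(\kappa\rho)$. Since $t(M)=0$, the lower bound of the Lemma for the homogeneous system and Gronwall's inequality give $|t|+|Q-Q_s|\le C\int F\,dp$. Then $\sup F\le C(\Delta+\int F\,dp)$. Because the support shrinks, $\sup F=O(\Delta)$ and $\int F\,dp=o(\Delta)$. With $R_s$ the value of (4) in the 1D state, we conclude that

$$R_Q-\hat k^4=4R_0\Delta-(R_0-R_s)+o(\Delta).$$

For a single roll, $L=2\varepsilon\ell(\pi^2M)^{-1}\int\rho|W|\,dy$. Inserting (16) and the leading Taylor term of $R_0-R_s$ yields (15). ∎

For small finite $\varepsilon$, Eq. (15) applies when $E\ll\Delta\ll1$. In the narrower window $\Delta=O(E)$, the vertical diffusion found in Theorem 1 must be kept. Combining it with the reduction of $R$ in (16) gives, again formally,

$$-3D^2W+(1-R_s/R_0-\tau)W+\frac{\rho^2c_p^2}{2\kappa^2\sqrt{R_0}}\,W^3=0 .$$

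The cubic coefficient is positive for every admissible constitutive law. Multiplying by $W$ and integrating shows that this equation has no nonzero solution below its linear threshold.

We now make the results explicit for a dilute bed, where $Z=1$, $\hat\mu=1/(2\sqrt\pi)$, $\hat\kappa=2/\sqrt\pi$ and $\hat\Gamma=\sqrt\pi$. The 1D state is the known Bessel profile [4,5]

$$T=T_\infty I_0^2(\xi),\qquad \xi=\tfrac12\sqrt{\pi q}\;p\in(0,\Lambda],\qquad T_\infty=I_0^{-2}(\Lambda).$$

The dissipation enters through $\Lambda=\tfrac12\sqrt{\pi(1-e^2)}\;n$, where $n=N\varepsilon/a$ is the number of layers of particles. With $z=\xi I_1/I_0$, Eq. (4) becomes

$$R=\frac{4\,r(\xi)}{q\,T_\infty^4},\qquad r(\xi)=\frac{\xi^2(4z-1)}{I_0^8(\xi)} .$$

The function $r$ is positive for $\xi>0.730$, which is the Schwarzschild value of Ref. [5].

It has exactly one maximum, and this maximum is nondegenerate. To see this, put $J=\xi z'=\xi^2-z^2$. The difference $J-z$ is positive for small $\xi$. At a zero it would satisfy $\xi(J-z)'=z>0$, so $J>z$ always. Next,

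$$\frac{\xi r'}r=\frac{2\Psi}{4z-1},\qquad \Psi=2J-(4z-1)^2,\qquad \xi\Psi'=4\left[z^2+(3-9z)J\right].$$

At a zero of $\Psi$ with $z>1/4$ we have $(4z-1)^2>2z$, hence $z>1/2$. Then $\xi\Psi'<4z(3-8z)<0$. Since $\Psi>0$ at $z=1/4$ and $r\to0$ at infinity, there is exactly one such zero, and it is simple.

The critical dissipation $\Lambda^*$ is this zero:

$$2(\xi^2-z^2)=(4z-1)^2\quad\text{at}\quad\xi=\Lambda^*\approx1.198,\qquad\text{that is,}\quad(1-e^2)\,n^2\approx1.83.\tag{17}$$

There $r\approx0.148$. We obtain the following phase diagram.

| Dissipation | Place of onset | Leading width $a_0$ | Order parameter |
|---|---|---|---|
| $\Lambda<0.730$ | no slender convection | none | $L=0$ |
| $0.730<\Lambda<\Lambda^*$ | at the bottom | $\pi T_\infty\left[\dfrac{1-e^2}{4r(\Lambda)}\right]^{1/4}$ | $L\propto\Delta^{3/2}$ |
| $\Lambda>\Lambda^*$ | just below the density maximum | $3.58\,T_\infty(1-e^2)^{1/4}$ | $L\propto\Delta$ |

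The cluster length of Ref. [1] is the distance between the inflection points on the two sides of the density maximum. Here $\rho\propto\xi/I_0^2$ and $dy=-T_\infty I_0^2\,d\xi/\xi$. The inflection points therefore solve $(4z-1)(2z-1)=2J$, which gives $\xi\approx0.478$ and $1.631$. For $\Lambda>1.631$ both lie in the pipe, and integration between them gives $\sigma\approx2.03\,T_\infty$. The formulas for $r$ and $\Psi$ also give $|R''|/R_0\approx3.36/T_\infty^2$. Theorem 1 becomes, with rounded constants,

$$
\frac{a^*}{\sigma}=1.76\,(1-e^2)^{1/4}\left[1+0.64\,(1-e^2)^{1/4}+o\big((1-e^2)^{1/4}\big)\right].\tag{18}
$$

Gravity, the driving strength and the number of layers drop out of both terms.

Equation (18) also suggests why the simulations found $a^*\approx\sigma$. At the critical dissipation reported in Ref. [1], $1-e=0.282\,d/b$ for bed heights $b$ from $20d$ to $40d$. For these values the two terms give $a^*/\sigma$ between 0.7 and 0.9. This comparison is only indicative, since those clusters are dense and $E$ is not small there.

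For nearly elastic particles, we have thus arrived at two conclusions.

I) At any density the critical width is set by the largest local Rayleigh number, through Eq. (5). The ratio of the cluster length to $H$ depends only on $q$ and $M$. In physical units, therefore, $a^*\simeq C(q,M)\sqrt{\sigma d}$, and $a^*/\sigma$ tends to zero as $(1-e^2)^{1/4}$.

II) In the slender description the transition is continuous at every density, and no steady convective state of any amplitude exists below the threshold. The growth exponent is $3/2$ when convection starts at the bottom and $1$ when it starts in the interior. For a dilute bed the change occurs at the dissipation (17).

In summary, we have derived the critical width of a granular bed in a pipe and the steady convection beyond it. The first conclusion is a theorem on the full linearization of Eq. (1). The second is a theorem on the reduced equations (13) and (14), whose derivation is asymptotic and which do not describe time-dependent convection. The value (17) is distinct from the solidification threshold of Ref. [1], and we have not derived the coexistence observed there. Our results indicate that high density alone does not cause it, and point to a finite ratio $a^*/\sigma$ or to the rigidity of the crystal. Including these effects, and proving the convergence of the nonlinear reduction, remain open problems.
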